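\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\End}{\operatorname{End}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\Ker}{\operatorname{Ker}\nolimits}
\renewcommand{\Im}{\operatorname{Im}\nolimits}
\newcommand{\rank}{\operatorname{rank}\nolimits}
\newcommand{\Char}{\operatorname{char}\nolimits}
\newcommand{\Proj}{\operatorname{Proj}\nolimits}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\ra}{\mathfrak{r}}
\newcommand{\Lotimes}{\otimes^{\mathbf L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{questions}{Questions}

\begin{document}

\title{Gaps in constant Jordan types over quantum complete intersections}
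\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which constant Jordan types occur over a quantum complete intersection with $c$ generators and exponent $n$, in characteristic zero. We show that between two missing block sizes there are either no blocks at all, or blocks of at least $c$ different sizes. This is a strong form of the analog of Suslin's conjecture, and we also prove the analog of Rickard's conjecture. For $n \ge 3$ and $c \ge \max\{3,n-2\}$, we then determine all the stable constant Jordan types of indecomposable modules in which the nonzero multiplicities exceed an explicit bound.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A module over the group algebra of an elementary abelian $p$-group has constant Jordan type if all nonzero linear forms in the generators of the radical act with the same Jordan normal form. Carlson, Friedlander and Pevtsova singled out these modules in \cite{CFP}, and a central problem ever since has been to say which Jordan types occur; see the book \cite{Benson}. Two conjectures, for groups of rank at least two, concern missing block sizes. Suslin's conjecture says that a block of size $j$, with $2 \le j \le p-1$, is always accompanied by one of size $j-1$ or $j+1$. Rickard's conjecture says that if there is no block of size $j$, then $p$ divides the number of larger blocks. Special cases were proved by Benson \cite{Benson1, Benson2}, and types with two nonprojective blocks were studied by Baland \cite{Baland}.

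Bergh, Erdmann and Jorgensen \cite{BEJ} carried the notion over to the quantum complete intersections
$$A^c_q = k \langle x_1, \dots, x_c \rangle / \left ( x_i^n, \ x_ix_j-qx_jx_i \ (i<j) \right )$$
using the rank varieties of \cite{BEH}. They asked which sequences $(d_1, \dots, d_{n-1})$ occur as the stable Jordan type $[1]^{d_1} \cdots [n-1]^{d_{n-1}}$ of an indecomposable module of constant Jordan type. They also raised the issue of how much of the theory for groups survives, given that these algebras have no tensor product of modules. We take up both problems when $q$ is a primitive $n$th root of unity and $k$ is algebraically closed. For the rest of this introduction, $k$ has characteristic zero.

Our main result, Theorem \ref{thm:gaps}, says that gaps in a constant Jordan type repel each other. Suppose that some blocks have sizes lying between two gaps, each consisting of $g$ consecutive missing sizes. Then at least
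$$(c-1)g+1$$
different sizes occur between these gaps. The case $c=2$ and $g=1$ is the analog of Suslin's conjecture. The general bound grows both with the number of generators and with the width of the gaps, whatever the multiplicities of the blocks. For two generators it is sharp, and it determines exactly which intervals can contain all the nonprojective block sizes (Corollary \ref{cor:range}). The analog of Rickard's conjecture is Theorem \ref{thm:rickard}.

When $c \ge n-2$, there is no room for two gaps. This leads to Theorem \ref{thm:classification}: if $n \ge 3$ and $c \ge \max \{3, n-2\}$, then a nonzero sequence whose nonzero entries exceed $cn^{c/2}$ is the stable type of an indecomposable module of constant Jordan type if and only if its zero entries are consecutive. Thus for each $n \ge 3$ and all but finitely many $c$, the question from \cite{BEJ} is answered except for small multiplicities. We do not settle the small multiplicities, and we do not know whether the bound above is sharp for $c \ge 3$.

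The proof starts from the vector bundles of Friedlander--Pevtsova \cite{FP} and Benson--Pevtsova \cite{BP}. We show that in the quantum setting these are modules over a noncommutative quadric, acting by $q$-difference operators. The quadric is a hypersurface in several different ways, and so it carries several operators of the kind introduced by Eisenbud \cite{Eisenbud}. The product of $c-1$ of them takes values in the dualizing bimodule, and its trace counts Jordan blocks. Two gaps which are too close force this product to vanish. The use of a trace is in the spirit of Atiyah's theorem \cite{Atiyah} that a bundle with a holomorphic connection has vanishing rational Chern classes.

\section{Constant Jordan type}\label{sec:jordantype}

Fix integers $n,c \ge 2$, an algebraically closed field $k$, and a primitive $n$th root of unity $q \in k$. Positive characteristic not dividing $n$ is allowed unless we say otherwise. We write $A = A^c_q$, and $\ra$ for its radical. All $A$-modules are finite dimensional left modules. For nonzero $\lambda \in k^c$, the element $u_\lambda = \sum \lambda_i x_i$ satisfies $u_\lambda^n=0$, and $A$ is free over $k[u_\lambda] \simeq k[x]/(x^n)$; see \cite{BEH}.

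\begin{definition}
An $A$-module has \emph{constant Jordan type} $[1]^{d_1} \cdots [n]^{d_n}$ if every $u_\lambda$ with $\lambda \neq 0$ acts on it with exactly $d_j$ Jordan blocks of size $j$. Its \emph{stable} type is then $[1]^{d_1} \cdots [n-1]^{d_{n-1}}$. We put $d_j=0$ for $j>n$.
\end{definition}

By \cite[Corollary 2.7]{BEJ}, the syzygy and cosyzygy of such a module again have constant Jordan type, with the sequence $(d_1, \dots, d_{n-1})$ reversed.

Until the end of Section \ref{sec:gaps}, the module $M$ has constant Jordan type $[1]^{d_1} \cdots [n]^{d_n}$. Let $S = k[t_1, \dots, t_c]$ with its standard grading. We view $M_S = M \otimes_k S$ as the space of polynomial maps $k^c \to M$, and consider the operator
$$\theta = x_1t_1 + \cdots + x_ct_c$$
on it. For a graded $S$-submodule $N \subseteq M_S$, let $N(\lambda) \subseteq M$ be its space of values at $\lambda$. We call $N$ a \emph{subbundle} if $M_S/N$ defines a locally free sheaf on $\mathbb{P}^{c-1}$. In this case $M_S/N$ is torsion-free in large degrees. Hence any graded submodule which contains $N$ and has the same rank equals $N$ in large degrees.

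The kernel and image of a map of constant rank between vector bundles are subbundles. Consequently $\Ker \theta^m \cap \Im \theta^s$ is a subbundle, with values $\Ker u_\lambda^m \cap \Im u_\lambda^s$ at $\lambda \neq 0$; compare \cite[Proposition 2.1]{BP}. In particular,
$$K_j = \Ker \theta \cap \Im \theta^{j-1}$$
is a subbundle of rank $d_j + \cdots + d_n$. If $d_j=0$, then $K_j = K_{j+1}$ in large degrees.

The generators $x_i$ do not commute with $\theta$, and we need a replacement for them. For $1 \le i \le c$, let $h_i$ be the automorphism of $S$ which fixes $t_1, \dots, t_i$ and multiplies $t_{i+1}, \dots, t_c$ by $q^{-1}$. It acts on $M_S$ through the second factor. Define
$$D_i = h_i (x_1t_1 + \cdots + x_it_i), \qquad E_i = h_i (x_{i+1}t_{i+1} + \cdots + x_ct_c)$$
and $D_0=0$. Thus $D_i+E_i = h_i\theta$ and $E_c=0$. When $i$ is fixed, we write
$$\ell_r = D_i + q^{-r}E_i \qquad (r \in \mathbb{Z}).$$

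\begin{lemma}\label{lem:operators}
Fix $1 \le i \le c$.

(1) The operators $D_1, \dots, D_i, E_i, \dots, E_{c-1}$ commute with each other.

(2) $\theta^m = h_i^{-m} \ell_0 \ell_1 \cdots \ell_{m-1} = \ell_{-1} \ell_{-2} \cdots \ell_{-m} h_i^{-m}$ for all $m \ge 1$.

(3) $D_iK_j \subseteq K_{j+1}$ for $1 \le j \le n-1$.
\end{lemma}

\begin{proof}
(1) Let $j \le l$, and write $\theta = \alpha + \beta + \gamma$, where the three terms collect the indices in $[1,j]$, $[j+1,l]$ and $[l+1,c]$. Then $\alpha\beta = q\beta\alpha$, $\alpha\gamma = q\gamma\alpha$ and $\beta\gamma = q\gamma\beta$. Moving $h_j$ and $h_l$ to the left gives
\begin{align*}
D_jD_l &= h_jh_l \, \alpha(\alpha+\beta) = h_jh_l (\alpha+q\beta)\alpha = D_lD_j, \\
D_jE_l &= h_jh_l \, \alpha\gamma = h_jh_l \, q\gamma\alpha = E_lD_j, \\
E_jE_l &= h_jh_l (\beta+q\gamma)\gamma = h_jh_l \, q\gamma(\beta+\gamma) = E_lE_j.
\end{align*}

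(2) This follows from $\theta = h_i^{-1}\ell_0$ and $h_i\ell_r = \ell_{r+1}h_i$.

(3) By (1) and (2), the operator $\ell_{-j}$ preserves $\Ker \theta = \Ker \ell_0$ and maps $\Im \theta^{j-1}$ into $\Im \theta^j$. On $\Ker \theta$ it equals $(1-q^j)D_i$, and $q^j \neq 1$.
\end{proof}

The next lemma translates a gap in the Jordan type into a property of the operators $\ell_r$.

\begin{lemma}\label{lem:exact}
Let $s \ge 0$ and $g \ge 1$, and suppose that $d_{s+1} = \cdots = d_{s+g} = 0$. Fix $i$, and put $U = \Ker \theta^{g+1} \cap \Im \theta^s$ and $f = \ell_1 \cdots \ell_g$. Then $f$ induces a map $U/\ell_0U \to K_{s+1}$ which is bijective in large degrees.
\end{lemma}

\begin{proof}
Let $r = \rank K_{s+1}$. By the assumption, $u_\lambda$ acts on $U(\lambda)$ with $r$ blocks, all of size $g+1$. Hence $U$, $\theta U$ and $\theta^g U$ are subbundles of ranks $(g+1)r$, $gr$ and $r$, and $\theta^g$ induces a map $U/\theta U \to K_{s+1}$ which is bijective in large degrees.

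By Lemma \ref{lem:operators}, all the $\ell_j$ preserve $U$, and $\ell_0f$ annihilates it. Thus $f$ induces a map as stated. It is semilinear with respect to $h_i^g$, so its kernel and image are $S$-submodules. At the point $\lambda = (1,0, \dots, 0)$ we have $(fm)(\lambda) = x_1^g m(\lambda)$ for all $m \in M_S$. Therefore $(fU)(\lambda)$ has dimension $r$, and $\rank fU \ge r$. The kernel of $f$ on $U$ then has rank at most $gr$. It contains $\ell_0U = h_i\theta U$, which is a subbundle of rank $gr$, so the two agree in large degrees. This proves injectivity. Surjectivity follows by counting dimensions, since $U/\ell_0U$ and $U/\theta U$ have the same Hilbert function.
\end{proof}

This already gives the analog of Rickard's conjecture.

\begin{theorem}\label{thm:rickard}
If $d_j=0$ for some $1 \le j \le n-1$, then $n$ divides $d_{j+1} + \cdots + d_n$.
\end{theorem}

\begin{proof}
By restricting to the subalgebra generated by $x_1$ and $x_2$, we may assume that $c=2$. Put $h=h_1$, $K=K_j$, $r = \rank K$ and $U = \Ker\theta^2 \cap \Im\theta^{j-1}$. Note that $\ell_1 = h\theta'$, where $\theta' = x_1t_1 + q^{-1}x_2t_2$. Lemma \ref{lem:exact} and its proof, with $g=i=1$, give exact sequences of vector bundles
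$$0 \to K \to U \xrightarrow{\theta} K(1) \to 0, \qquad 0 \to hK \to U \xrightarrow{\theta'} (h^{-1}K)(1) \to 0$$
on $\mathbb{P}^1$. The line bundle $\bigwedge^r K$ is generated by an element $\kappa \in \bigwedge^r M \otimes S_m$, for some $m$, which has no zeros outside the origin. Then $h^{\pm 1}\kappa$ generates $\bigwedge^r h^{\pm 1}K$. For $\lambda \neq 0$, the two sequences provide nonzero vectors
$$\kappa \wedge \theta^{-1}(\kappa) \qquad \text{and} \qquad h\kappa \wedge \theta'^{-1}(h^{-1}\kappa)$$
in the line $\bigwedge^{2r} U(\lambda)$. Here everything is evaluated at $\lambda$, and the inverses denote arbitrary preimages in $\bigwedge^r U(\lambda)$. Both vectors are regular in $\lambda$ and homogeneous of degree $2m-r$. The ratio of the second to the first is thus a regular function on $\mathbb{P}^1$, and so it is constant. At $(1,0)$ it is $1$. At $(0,1)$ we have $h^{\pm 1}\kappa = q^{\mp m}\kappa$ and $\theta' = q^{-1}\theta$, so it is $q^r$. Hence $q^r=1$.
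\end{proof}

\section{A quantum quadric}\label{sec:quadric}

We now assemble the operators above into algebras. For $1 \le i \le c$, let $T_i$ be the skew polynomial ring over $k[t_1^{\pm1}, \dots, t_c^{\pm1}]$ in $c$ commuting variables $D_1, \dots, D_i, E_i, \dots, E_{c-1}$, subject to
$$D_j t_l = h_j(t_l)D_j, \qquad E_j t_l = h_j(t_l)E_j.$$
By Lemma \ref{lem:operators}, it acts on $M_S[t_1^{-1}, \dots, t_c^{-1}]$. With $D_0=E_c=0$, put
$$y_j = \begin{cases} t_j^{-1}(D_j-D_{j-1}) & \text{if } j \le i, \\ t_j^{-1}(E_{j-1}-E_j) & \text{if } j>i. \end{cases}$$

\begin{definition}
The algebra $B_i$ is the subalgebra of $T_i$ generated by $t_1, \dots, t_c, y_1, \dots, y_c$.
\end{definition}

This is a domain. It is bigraded, with $t_j$ in bidegree $(1,0)$ and $y_j$ in bidegree $(0,1)$. The words \emph{graded} and \emph{degree} will refer to the first component only. The elements $t_jy_j$ commute, and
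$$D_i = \sum_{j \le i} t_jy_j, \qquad E_i = \sum_{j>i} t_jy_j, \qquad \ell_0 = \sum_{j=1}^c t_jy_j.$$
The following relations are immediate from the definitions:
\begin{gather*}
t_jt_l = t_lt_j, \quad y_jy_l = qy_ly_j, \quad y_lt_j = t_jy_l, \quad y_jt_l = q^{-1}t_ly_j \qquad (j<l), \\
y_jt_j = \begin{cases} t_jy_j + (1-q^{-1})\sum_{l<j} t_ly_l & \text{if } j \le i, \\ q^{-1}t_jy_j - (1-q^{-1})\sum_{l>j} t_ly_l & \text{if } j>i. \end{cases} \tag{$\dagger$}
\end{gather*}
In particular, $B_c$ is a homogeneous version of a quantized Weyl algebra; see \cite{LY} for these algebras at roots of unity.

The relations allow us to write every element as a combination of monomials $t^\alpha y^\beta$. These are linearly independent. Indeed, the part of $T_i$ of second degree $m$ is free over $k[t_1^{\pm1}, \dots, t_c^{\pm1}]$ on the monomials of degree $m$ in the $t_jy_j$. It is therefore spanned by the equally many monomials $y^\beta$ with $|\beta|=m$, and so these form a basis. It follows that the relations above are defining relations, and that $B_i$ has Hilbert series $(1-z)^{-c}(1-w)^{-c}$.

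Let $\sigma_i$ be the automorphism which fixes $t_j$ and $y_j$ for $j \le i$, and sends them to $q^{-1}t_j$ and $qy_j$ for $j>i$. For all $b \in B_i$ we have
$$D_ib = \sigma_i(b)D_i, \qquad E_ib = \sigma_i(b)E_i, \qquad \ell_rb = \sigma_i(b)\ell_r$$
so these elements are normal. Now observe that the two right-hand sides in ($\dagger$) differ by $(1-q^{-1})\ell_0$. Hence the \emph{quantum quadric}
$$Q = B_i/(\ell_0)$$
does not depend on $i$. Its Hilbert series is $(1-zw)(1-z)^{-c}(1-w)^{-c}$. The $\sigma_i$ induce commuting automorphisms of $Q$, which fix each of the normal elements $D_j = \sum_{l \le j} t_ly_l$. If $J$ denotes the ideal of $Q$ generated by $y_1, \dots, y_c$, then $Q/J=S$.

\begin{lemma}\label{lem:action}
The algebra $B_i$ preserves $M_S$ and all the subspaces $\Ker\theta^m$ and $\Im\theta^m$. The resulting action of $Q$ on $K_j$ does not depend on $i$. For $j \le n-1$, the ideal $J$ annihilates $K_j/K_{j+1}$ in large degrees.
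\end{lemma}

\begin{proof}
The automorphisms $h_j$ and $h_{j-1}$ agree modulo $t_j$. Hence $D_j-D_{j-1}$ and $E_{j-1}-E_j$ map $M_S$ into $t_jM_S$, and so $y_j$ preserves $M_S$. By Lemma \ref{lem:operators}(2), the kernel and image of $\theta^m$ are a kernel and an image of normal elements, so they are submodules. On $\Ker\theta$ we have $E_j=-D_j$, so $t_jy_j$ acts there as $D_j-D_{j-1}$, whatever $i$ is. Finally, $t_ly_lK_j \subseteq K_{j+1}$ by Lemma \ref{lem:operators}(3), and $M_S/K_{j+1}$ is torsion-free in large degrees.
\end{proof}

We need two homological facts about $Q$. Note that the elements $t_j^n$ are central.

\begin{lemma}\label{lem:pd}
The module $S$ has a finite resolution by finitely generated graded free $B_i$-modules. Its projective dimension over $Q$ is infinite, but $S[t_j^{-n}]$ has finite projective dimension over $Q[t_j^{-n}]$ for every $j$.
\end{lemma}

\begin{proof}
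Recall that a homogeneous normalizing sequence is regular precisely when the quotient has the Hilbert series expected for a regular sequence. In that case the quotient has a finite free resolution, by iterated mapping cones. The relations show that
$$y_1, \dots, y_{i-1}, \ y_c, y_{c-1}, \dots, y_{i+1}, \ y_i$$
is a normalizing sequence in $B_i$ with quotient $S$. It is therefore regular, which proves the first claim. The second holds because the quotient $(1-w)^c/(1-zw)$ of the Hilbert series of $S$ and $Q$ is not a polynomial.

For the third claim, take $i=j$ and omit the last term of the sequence. The quotient of $B_j$ by the remaining $c-1$ elements is a skew polynomial ring $S[y_j]$. Hence the quotient of $Q$ by them is $S[y_j]/(t_jy_j)$. Its Hilbert series is $(1-w)^{c-1}$ times that of $Q$, so it has finite projective dimension over $Q$. After inverting $t_j^n$ it becomes $S[t_j^{-n}]$.
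\end{proof}

Let $L_i = \ell_0B_i/\ell_0^2B_i$ be the conormal bimodule of $Q$ in $B_i$. It is free on either side on an element $\varepsilon_i$ of degree one, with $\varepsilon_i b = \sigma_i(b)\varepsilon_i$. Put
$$\omega = L_1 \otimes_Q \cdots \otimes_Q L_{c-1}.$$
This has a free generator $\varepsilon$ of degree $c-1$ with $\varepsilon b = \sigma(b)\varepsilon$, where $\sigma = \sigma_1 \cdots \sigma_{c-1}$ is given by
$$\sigma(t_j) = q^{1-j}t_j, \qquad \sigma(y_j) = q^{j-1}y_j.$$
The key point is that $\omega$ is the dualizing bimodule. We compute the latter with the method used for Frobenius extensions in \cite{BGS, LT}.

\begin{lemma}\label{lem:dualizing}
The polynomial ring $Z = k[t_1^n, \dots, t_c^n, y_1^n, \dots, y_c^n]$ is central in $B_c$, and $Q$ is a finitely generated $Z$-module. The graded $Q$-bimodule $\Ext^p_Z(Q,Z(-nc))$ is isomorphic to $\omega$ for $p=1$, and is zero otherwise.
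\end{lemma}

\begin{proof}
Write $B=B_c$. In this algebra $D_{j-1}y_j = qy_jD_{j-1}$, so ($\dagger$) gives
$$y_j^nt_j - t_jy_j^n = (1-q^{-1})(1+q+\cdots+q^{n-1})y_j^{n-1}D_{j-1} = 0.$$
Thus $Z$ is central, and $B$ is free over $Z$ on the monomials $t^\alpha y^\beta$ with all exponents less than $n$. Let $\phi \colon B \to Z$ take the coefficient of the monomial in which all exponents are $n-1$. For a basis monomial $m$, let $m^*$ be obtained by replacing each exponent $e$ with $n-1-e$.

Give $t_j$ and $y_j$ weight $j$. Modulo terms of lower weight, the relation ($\dagger$) reads $y_jt_j=t_jy_j$, so all the generators commute up to scalars. Hence $\phi(mm^*)$ is a nonzero scalar, whereas $\phi(m'm^*)=0$ for a basis monomial $m' \neq m$ of weight at most that of $m$. The matrix of the form $\phi(bb')$ is therefore triangular and invertible. So $\phi$ freely generates $\Hom_Z(B,Z)$ on either side, and $\phi(bb') = \phi(b'\nu(b))$ for a unique automorphism $\nu$.

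The form $\phi$ is homogeneous for the bigrading, and also for the $\mathbb{Z}^c$-grading in which $t_j$ has the $j$th unit vector as its degree and $y_j$ the negative of this. So $\nu$ preserves both gradings, and it multiplies each generator $m$ by a scalar. This scalar is $\phi(mm^*)/\phi(m^*m)$, and can be computed modulo terms of lower weight. The element $t_j$ then commutes with all the generators except that $t_jy_l = qy_lt_j$ for $l<j$, which gives $q^{(n-1)(j-1)} = q^{1-j}$. For $y_j$, the contributions of $t_l$ and $y_l$ cancel when $l>j$, and those of the $y_l$ with $l<j$ give $q^{j-1}$. Thus $\nu=\sigma$. In the bimodule $\Hom_Z(B,Z(-nc))$ this says that $\phi b = \sigma(b)\phi$, and here $\phi$ has degree $c$.

Finally, $\ell_0$ is central in $B$. Applying $\Hom_Z(-,Z(-nc))$ to the resolution $0 \to B(-1) \xrightarrow{\ell_0} B \to Q \to 0$ gives the result.
\end{proof}

\section{Eisenbud operators}\label{sec:trace}

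In this section and the next, unadorned tensor products are over $Q$ or its sheafification. For $1 \le i \le c-1$, the complex $Q \Lotimes_{B_i} Q$ has homology $Q$ in homological degree zero and $L_i$ in homological degree one. Its truncation triangle defines a morphism
$$\chi_i \colon Q \to L_i[2]$$
in the derived category of graded $Q$-bimodules. Tensoring with a graded $Q$-module $K$, we obtain the truncation triangle
$$L_i \otimes K[1] \to Q \Lotimes_{B_i} K \to K \xrightarrow{\chi_i(K)} L_i \otimes K[2].$$
This is the Eisenbud operator of the presentation $Q=B_i/(\ell_0)$. We study the product
$$\eta = \chi_1 \otimes \cdots \otimes \chi_{c-1} \colon Q \to \omega[2c-2].$$
Up to sign, $\eta(K)$ is the composite of the morphisms $L_1 \otimes \cdots \otimes L_{i-1} \otimes \chi_i(K)[2i-2]$.

Our information about modules is only valid in large degrees, so we pass to sheaves on
$$X = \Proj Z = \mathbb{P}^{c-1} \times \mathbb{A}^c.$$
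For a graded $Q$-module $K$, let $\widetilde K$ be the graded sheaf on $X$ whose sections over the chart $t_j^n \neq 0$ are $K[t_j^{-n}]$. It is a module over the sheaf of graded algebras $\mathcal Q = \widetilde Q$. Let $\mathcal D$ be the derived category of sheaves of graded $\mathcal Q$-modules, and write $\sHom$ for the sheaf of $\mathcal Q$-linear maps of degree zero. The functor $K \mapsto \widetilde K$ is exact, and turns maps which are bijective in large degrees into isomorphisms.

\begin{lemma}\label{lem:nonzero}
The morphism $\eta(S)$ is nonzero in $\mathcal D$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:pd}, the cone of each $\chi_i(S)$ is a perfect complex of $Q$-modules, hence so is the cone of $\eta(S)$. Since $S$ has infinite projective dimension, $S[1]$ is not a direct summand of this cone. Thus $\eta(S)$ is nonzero in the derived category of graded $Q$-modules.

Let $F$ be the minimal bigraded free resolution of $S$ over $Q$. Its generators have degrees $e \ge 0$, and $\omega \otimes S \simeq S(1-c)$. So the terms of $\sHom(\widetilde F, \widetilde\omega \otimes \widetilde S)$ are sums of direct images of line bundles $\mathcal O(e+1-c)$ under the finite map $\Proj S \to X$. Such a line bundle has global sections $S_{e+1-c}$ and no higher cohomology. Therefore the group of morphisms $S \to \omega \otimes S[2c-2]$ is unchanged by passing to $\mathcal D$.
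\end{proof}

A finitely generated graded $Q$-module which is annihilated by a power of $J$ is finitely generated over $S$. By its rank we mean its rank over $S$.

\begin{theorem}\label{thm:trace}
Let $K$ be a finitely generated graded $Q$-module annihilated by a power of $J$. If $\eta(K)$ is zero in $\mathcal D$, then $\rank K = 0$ in $k$.
\end{theorem}

\begin{proof}
Let $\mathcal C$ be the category of all modules as in the first sentence. Each $K \in \mathcal C$ has a finite filtration whose factors are graded $S$-modules, and these have finite resolutions by sums of shifts of $S$. By Lemma \ref{lem:pd}, a high syzygy of $K$ over $Q$ is therefore projective on every chart. Truncating a free resolution there, we obtain a finite resolution $\mathcal P$ of $\widetilde K$ by locally projective graded $\mathcal Q$-modules of finite type.

We first construct a trace. Let $I$ be a bounded resolution of the canonical sheaf $\omega_X$ by quasi-coherent injectives, and consider the complex of graded $\mathcal Q$-bimodules
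$$\mathcal I = \bigoplus_{m \in \mathbb{Z}} \sHom_{\mathcal O_X}(\mathcal Q_{-m}, I).$$
The sheaf $\omega_X$ is associated with $Z(-nc)$, so $\mathcal I$ is quasi-isomorphic to $\widetilde\omega[-1]$ by Lemma \ref{lem:dualizing}. Contraction, with the usual signs, followed by evaluation at $1 \in \mathcal Q$, defines a supertrace
$$\operatorname{str} \colon \sHom(\mathcal P, \mathcal I \otimes \mathcal P) \to I.$$
The pairing $(\beta,\alpha) \mapsto \operatorname{str}(\beta\alpha)$ gives an isomorphism
\begin{equation*}
\sHom(\mathcal P, \mathcal I \otimes \mathcal P) \simeq \sHom_{\mathcal O_X}(\sHom(\mathcal P,\mathcal P), I) \tag{$\dagger\dagger$}
\end{equation*}
as one checks locally on shifts of $\mathcal Q$. These complexes are exact outside the projective variety $T = \mathbb{P}^{c-1} \times \{0\}$. Since $X$ is smooth of dimension $2c-1$, we may define $\tau_K$ to be the composite
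$$\Hom_{\mathcal D}(\widetilde K, \widetilde\omega \otimes \widetilde K[2c-2]) = H^{2c-1}_T(X, \sHom(\mathcal P, \mathcal I \otimes \mathcal P)) \xrightarrow{\operatorname{str}} H^{2c-1}_T(X,\omega_X) \to k$$
where the last map is the trace of Serre duality. Serre duality for complexes with proper support (apply \cite{Hartshorne} to $\mathbb{P}^{c-1} \times \mathbb{P}^c$) and ($\dagger\dagger$) identify the left-hand side with the dual of $\End_{\mathcal D}(\widetilde K)$, and $\tau_K$ with evaluation at the identity. As $\End_{\mathcal D}(\widetilde S)=k$, the map $\tau_S$ is injective.

Put $\rho(K) = \tau_K(\eta(K))$. Then $\rho(S) \neq 0$ by Lemma \ref{lem:nonzero}. Also $\rho(K(m)) = \rho(K)$, since shifting the grading of $\mathcal P$ changes neither $\sHom(\mathcal P, \mathcal I \otimes \mathcal P)$ nor the supertrace.

We claim that $\rho$ is additive on exact sequences $0 \to K' \to K \to K'' \to 0$ in $\mathcal C$. Represent $\eta$ by a chain map $R \to \omega[2c-2]$, where $R$ is a projective bimodule resolution of $Q$. Then $R \otimes K$ is a resolution of $K$, functorial and exact in $K$. By the horseshoe lemma, there is a termwise split sequence $0 \to F' \to F \to F'' \to 0$ of resolutions by finitely generated free modules. Choose a comparison map $F' \to R \otimes K'$, and extend it to a comparison map $F \to R \otimes K$. We obtain a cocycle $F_{2c-2} \to \omega \otimes K$ representing $\eta(K)$. It maps $F'_{2c-2}$ into $\omega \otimes K'$, and induces cocycles representing $\eta(K')$ and $\eta(K'')$.

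Truncate the three resolutions at the same high syzygy, beyond homological degree $2c-2$. This gives a termwise locally split sequence $0 \to \mathcal P' \to \mathcal P \to \mathcal P'' \to 0$. Let $\sHom^+$ denote the subcomplex of maps preserving the given subobjects. The map
$$\sHom^+(\mathcal P, \widetilde\omega \otimes \mathcal P) \to \sHom^+(\mathcal P, \widetilde\omega \otimes \widetilde K)$$
is a quasi-isomorphism, as it is one on each of the three matrix blocks. So our cocycle defines a class in $H^{2c-1}_T(X, \sHom^+(\mathcal P, \mathcal I \otimes \mathcal P))$ which maps to $\eta(K)$, $\eta(K')$ and $\eta(K'')$. The supertrace of a block triangular map is the sum of the supertraces of its diagonal blocks, and the claim follows.

By the first paragraph, we conclude that $\rho(K) = \rank K \cdot \rho(S)$ for all $K \in \mathcal C$. Since $\rho(S) \neq 0$, this proves the theorem.
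\end{proof}

\section{Gaps}\label{sec:gaps}

For a monomial $D = D_1^{m_1} \cdots D_{c-1}^{m_{c-1}}$ in $Q$, put $L_D = L_1^{\otimes m_1} \otimes \cdots \otimes L_{c-1}^{\otimes m_{c-1}}$. Sending its generator to $D$ gives a bimodule map $L_D \to Q$, and hence a natural morphism $\delta_D \colon L_D \otimes W \to W$ for $W \in \mathcal D$. From now on we omit the tildes.

\begin{definition}
A morphism $V \to W$ in $\mathcal D$ is \emph{divisible by $D$} if it factors through $\delta_D \colon L_D \otimes W \to W$.
\end{definition}

By naturality of $\delta_D$, these morphisms form an ideal, and a composite of morphisms divisible by $D$ and by $D'$ is divisible by $DD'$. Divisibility is preserved by shifts. It is also preserved by the functors $L_i \otimes -$, because the $\sigma_i$ commute and fix $D$.

\begin{proposition}\label{prop:divisible}
Let $1 \le g < a \le b$, and suppose that $d_j=0$ for $a-g \le j<a$ and for $b<j \le b+g$. Put $K = K_{a-g}/K_{b+1}$. Then $\chi_i(K)$ is divisible by $D_i^g$, for every $1 \le i \le c-1$.
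\end{proposition}

\begin{proof}
Fix $i$, and let $f=\ell_1 \cdots \ell_g$. By Lemma \ref{lem:action}, there are graded $B_i$-modules
$$U = \Ker\theta^{g+1} \cap \Im\theta^{a-g-1}, \qquad U' = \Ker\theta^{g+1} \cap \Im\theta^{b}, \qquad G = U/U'.$$
Since $K_{a-g} \cap U' = K_{b+1}$, the module $K$ is a submodule of $G$, annihilated by $\ell_0$. Lemma \ref{lem:exact} applies to both $U$ and $U'$, and has two consequences in large degrees.

First, $K$ is the whole kernel of $\ell_0$ on $G$. For if $m \in U$ and $\ell_0m \in U'$, then $f\ell_0m=0$ shows that $\ell_0m \in \ell_0U'$, so that $m \in K_{a-g}+U'$.

Second, $f$ induces a bijection from $C = G/\ell_0G$ to $K$. As $f$ is normal with automorphism $\sigma_i^g$, we obtain an isomorphism
$$\mu \colon L_i^{\otimes g} \otimes C \to K, \qquad \varepsilon_i^g \otimes m \mapsto fm$$
in $\mathcal D$. Let $\iota \colon K \to C$ be induced by the inclusion into $G$. The image of $f$ in $Q$ is $\prod_{r=1}^g(1-q^{-r}) \cdot D_i^g$, so $\iota\mu$ is a scalar multiple of $\delta_{D_i^g}$. Thus $\iota$ is divisible by $D_i^g$.

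Now apply $Q \Lotimes_{B_i} -$ to the inclusion $K \to G$. On zeroth homology we get $\iota$. On first homology we get an isomorphism in $\mathcal D$, by the first consequence. Naturality of the truncation triangles then shows that $\chi_i(K)$ is the composite of $\iota$ with a morphism $C \to L_i \otimes K[2]$. It is therefore divisible by $D_i^g$.
\end{proof}

We have now reached the main theorem.

\begin{theorem}\label{thm:gaps}
Let $M$ be an $A^c_q$-module of constant Jordan type $[1]^{d_1} \cdots [n]^{d_n}$. Let $1 \le g < a \le b \le n-1$, and suppose that
$$d_{a-g} = \cdots = d_{a-1} = 0 = d_{b+1} = \cdots = d_{b+g}.$$
If at most $(c-1)g$ of the numbers $d_a, \dots, d_b$ are nonzero, then $d_a + \cdots + d_b = 0$ in $k$. In particular, if $\Char k=0$, then either all of them are zero, or at least $(c-1)g+1$ of them are nonzero.
\end{theorem}

\begin{proof}
Let $K = K_{a-g}/K_{b+1}$ and $D = D_1^g \cdots D_{c-1}^g$. By Proposition \ref{prop:divisible}, the morphism $\eta(K)$ is divisible by $D$. In large degrees, at most $(c-1)g$ of the inclusions
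$$K_{a-g} \supseteq K_{a-g+1} \supseteq \cdots \supseteq K_{b+1}$$
are strict. By Lemma \ref{lem:operators}(3), each $D_i$ annihilates all the factors of this chain. Hence $D$ annihilates $K$, and so also $\omega \otimes K$, in large degrees. Consequently $\eta(K)=0$ in $\mathcal D$.

By Lemma \ref{lem:action}, a power of $J$ annihilates $K_{\ge m}$ for large $m$. This module is isomorphic to $K$ in $\mathcal D$, and its rank is $d_a + \cdots + d_b$. Now apply Theorem \ref{thm:trace}.
\end{proof}

Taking $g=1$ gives the following strengthening of the analog of Suslin's conjecture.

\begin{corollary}\label{cor:suslin}
Suppose that $\Char k=0$. In a constant Jordan type, every maximal run of consecutive block sizes which contains neither $1$ nor $n$ has length at least $c$.
\end{corollary}

For two generators, the bound in the theorem is attained.

\begin{corollary}\label{cor:range}
Suppose that $\Char k=0$, and let $1 \le a \le b \le n-1$. If some $A^c_q$-module has a nonzero stable constant Jordan type involving only sizes in $[a,b]$, then
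$$b-a \ge (c-1)\min\{a-1, \, n-1-b\}.$$
For $c=2$ the converse holds.
\end{corollary}

\begin{proof}
Let $g$ be the minimum. If $g=0$ the inequality is trivial, and otherwise it follows from Theorem \ref{thm:gaps}.

Now let $c=2$, and suppose that the inequality holds. Taking syzygies replaces $[a,b]$ with $[n-b,n-a]$, so we may assume that $b \ge 2a-1$. Over any $k[u_\lambda]$, the graded module $A$ is free with one generator in each of the degrees $0, \dots, n-1$. The block sizes of $\ra^{n-a}/\ra^{n+a-1}$ are therefore the cardinalities of the sets $[i,i+n-1] \cap [n-a,n+a-2]$, for $0 \le i \le n-1$. These do not depend on $\lambda$, and lie between $a$ and $2a-1$.
\end{proof}

\section{Stable types of indecomposable modules}\label{sec:realize}

It remains to realize the types with at most one gap. We use the $\mathbb{Z}^2$-grading of $A$ in which $x_j$ has bidegree $(1,j-1)$, and refer to its components as the first and second degree. The building blocks are a quantum version of the classical matrices of constant rank given by multiplication of polynomials.

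\begin{lemma}\label{lem:low}
Let $b \le n$, and let $d_1, \dots, d_b$ be integers which are at least $\lfloor cn^{c/2} \rfloor$. Then there is a $\mathbb{Z}^2$-graded $A$-module of constant Jordan type $[1]^{d_1} \cdots [b]^{d_b}$, concentrated in first degrees $0, \dots, b-1$.
\end{lemma}

\begin{proof}
Consider the $n^c$-dimensional algebra with generators $X_1, \dots, X_c$ and relations $X_j^n=1$ and $X_iX_j=qX_jX_i$ for $i<j$. Let $V$ be a simple module over it, so that $e = \dim_k V \le n^{c/2}$. Order a homogeneous basis of $V[z]$ by degree, and let $V_m$ be the span of the first $m$ elements. Then $X_jz^{j-1}$ maps $V_m$ into $V_{m+ce}$.

Put $m_i = d_b + \cdots + d_{b-i}$, and take the module with $V_{m_i}$ in first degree $i$, for $0 \le i \le b-1$. Let $x_j$ act from each of these spaces to the next as $X_jz^{j-1}$, and as zero on the last. For $\lambda \neq 0$, the leading coefficient of $\sum \lambda_jX_jz^{j-1}$ is invertible. Hence $u_\lambda$ is injective on all the spaces but the last, and this gives the stated type.
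\end{proof}

To glue such modules together we need some cohomology classes. The minimal resolution $F$ of $k$ over $A$ is the twisted tensor product of the periodic resolutions over the algebras $k[x_j]$; see \cite{BO}. It has a basis $e_{\alpha,I}$, with $\alpha \in \mathbb{N}^c$ and $I = \{i_1 < \cdots < i_r\} \subseteq \{1, \dots, c\}$. The element $e_{\alpha,I}$ has homological degree $2|\alpha|+r$, and the bidegree of the monomial $x^{n\alpha}x_{i_1} \cdots x_{i_r}$. Moreover
$$\partial e_{\alpha,I} \equiv \sum_{p=1}^r (-q)^{p-1} x_{i_p} e_{\alpha, I \setminus \{i_p\}} \pmod{\ra^{n-1}F}.$$
So if $\ra^{n-1}P=0$, then $\Hom_A(F,P)$ is a direct sum, indexed by $\alpha$, of copies of one Koszul complex. Denote the cohomology of that complex by $H^r(P)$, with $r=|I|$. Each $\alpha$ then gives an embedding of $H^r(P)$ into $\Ext_A^{2|\alpha|+r}(k,P)$.

\begin{lemma}\label{lem:classes}
Suppose that $n,c \ge 3$, let $P$ be a nonzero module with $\ra^{n-2}P=0$, and let $r \in \{2,3\}$. Then $H^r(P) \neq 0$. For every $\alpha$, its image in $\Ext_A^{2|\alpha|+r}(k,P)$ restricts to zero over all the subalgebras $k[u_\lambda]$.
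\end{lemma}

\begin{proof}
Up to shift, the Koszul complex on $x_1, \dots, x_j$ is the cone of an endomorphism of the Koszul complex on $x_1, \dots, x_{j-1}$. This endomorphism is given by scalar multiples of $x_j$, so it is nilpotent. It therefore has nonzero kernel and cokernel on each nonzero cohomology group. By induction on $j$, the cohomology is nonzero in all degrees $0, \dots, j$.

For the second claim, map the minimal resolution of $k$ over $k[u_\lambda]$ to $F$ by a comparison map preserving first degrees. Its generator in homological degree $2|\alpha|+r$ has first degree $n|\alpha|+r+n-2$. Our cocycles vanish on all basis elements of $F$, except for some of first degree $n|\alpha|+r$. Hence they map the image of this generator into $\ra^{n-2}P=0$.
\end{proof}

We say that the zero entries of a sequence are \emph{consecutive} if their positions form an interval, possibly empty.

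\begin{proposition}\label{prop:realize}
Suppose that $n,c \ge 3$. Let $(d_1, \dots, d_{n-1})$ be a nonzero sequence of nonnegative integers whose zero entries are consecutive, and whose nonzero entries exceed $cn^{c/2}$. Then there is an indecomposable $A$-module of stable constant Jordan type $[1]^{d_1} \cdots [n-1]^{d_{n-1}}$.
\end{proposition}

\begin{proof}
By passing to syzygies, we may assume that $d_1 \neq 0$. The positions of the nonzero entries then form a disjoint union $[1,b] \cup [n-b',n-1]$, with $1 \le b \le n-2$ and $0 \le b' \le n-2$. Lemma \ref{lem:low} gives graded modules $P$ and $P'$ of types
$$[1]^{d_1-1}[2]^{d_2} \cdots [b]^{d_b} \qquad \text{and} \qquad [1]^{d_{n-1}} \cdots [b']^{d_{n-b'}}$$
where $P'=0$ if $b'=0$. Put $N = P \oplus \Omega_A^{-1}(P')$ and $W = \Omega_A^{2m}(k)$, with $m$ to be chosen. Then $N \oplus W$ has the required stable type. We shall construct an exact sequence
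$$0 \to N \to E \to W \to 0$$
which splits over every $k[u_\lambda]$, and in which $E$ is indecomposable.

Decompose $P$ and $P'$ into indecomposable graded modules, and list all the summands as $P_1, \dots, P_v$. Take a large integer $\Lambda$, and then $m > v\Lambda$.

If $P_s$ comes from $P$, put $N_s=P_s$. Choose a nonzero homogeneous class in $H^3(P_s)$, and embed it in $\Ext_A^{2m+1}(k,P_s)$ using $\alpha = (m-1-s\Lambda, s\Lambda, 0, \dots, 0)$.

If $P_s$ comes from $P'$, put $N_s = \Omega_A^{-1}(P_s)$. Choose a nonzero homogeneous class in $H^2(P_s)$, and embed it in $\Ext_A^{2m+2}(k,P_s)$ using $\alpha = (m-s\Lambda, s\Lambda, 0, \dots, 0)$.

In both cases, dimension shifting gives a nonzero class $\xi_s \in \Ext_A^1(W,N_s)$. We shift the grading of $P_s$ so that $\xi_s$ has bidegree zero. As $N = \bigoplus N_s$, these classes define a graded extension $E$. By Lemma \ref{lem:classes} it splits over every $k[u_\lambda]$.

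The second degrees of $N_s$ lie within a distance of $ns\Lambda$ which is bounded independently of $\Lambda$ and $m$. So for large $\Lambda$, there are no nonzero graded maps between distinct $N_s$. There are no nonzero graded maps $N \to W$ either. Indeed, $P_s$ is nonzero in first degree $n(m-1)+3$ or $nm+2$, and it occupies at most $n-2$ consecutive first degrees. Thus $P_s$, its injective envelope and $N_s$ lie in first degrees less than $nm+n$. On the other hand, $W$ is a submodule of $F_{2m-1}$, whose socle lies in first degrees at least
$$\frac{n(2m-1)}{2} - \frac{c(n-2)}{2} + c(n-1) = nm + \frac{(c-1)n}{2} \ge nm+n.$$
The image of a nonzero map would have to meet this socle.

Now let $\pi$ be a graded idempotent endomorphism of $E$. By the above, it preserves each $N_s$, and it induces $0$ or $1$ on each of the indecomposable modules $N_s$ and $W$. Replacing $\pi$ by $1-\pi$, we may assume that it induces zero on $W$. Its restriction to $N_s$ then annihilates $\xi_s$, and so is zero. Hence $\pi = \pi^2 = 0$. Thus $E$ is indecomposable as a $\mathbb{Z}^2$-graded module. Coarsen the grading along a homomorphism $\mathbb{Z}^2 \to \mathbb{Z}$ which is injective on the bidegrees occurring in $E$. Then \cite[Theorem 3.2]{GG}, which says that an indecomposable graded module over a graded Artin algebra is indecomposable as a module, completes the proof.
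\end{proof}

Together with Theorem \ref{thm:gaps}, this gives the classification.

\begin{theorem}\label{thm:classification}
Suppose that $\Char k=0$, $n \ge 3$ and $c \ge \max\{3,n-2\}$. For a nonzero sequence $d = (d_1, \dots, d_{n-1})$ of nonnegative integers, the following are equivalent:

(1) The zero entries of $d$ are consecutive;

(2) Some positive multiple of $d$ is the stable type of an $A^c_q$-module of constant Jordan type;

(3) For every integer $m > cn^{c/2}$, the sequence $md$ is the stable type of an indecomposable $A^c_q$-module of constant Jordan type.

If the nonzero entries of $d$ exceed $cn^{c/2}$, then these conditions hold if and only if $d$ itself is the stable type of an indecomposable $A^c_q$-module of constant Jordan type.
\end{theorem}

\begin{proof}
Suppose that (2) holds but (1) does not. Then there are $1 \le j<l \le n-1$ with $d_j=d_l=0$, and with a nonzero entry in between. Theorem \ref{thm:gaps} gives $c \le l-j-1 \le n-3$, contrary to the assumption. Clearly (3) implies (2), and the remaining implications follow from Proposition \ref{prop:realize}.
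\end{proof}

The results leave the following open.

\begin{questions}
(1) Does the converse in Corollary \ref{cor:range} hold for $c \ge 3$?

(2) Which stable types with a single gap occur when some of the nonzero multiplicities are small?
\end{questions}

\end{document}
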